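\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defin}{Definition}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\const}{\mathrm{const}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\vbf}{\mathbf{v}}
\newcommand{\Tbf}{\mathbf{T}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calR}{\mathcal{R}}

\title{Shilnikov Lemma and shadowing for a critical manifold with arbitrary hyperbolic spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

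\begin{document}
\maketitle

\begin{abstract}
We study trajectories of a Hamiltonian system passing near a normally hyperbolic symplectic critical manifold $M\subset H^{-1}(0)$. Bolotin and Negrini described them when the stable eigenvalues are equal and semisimple. Assuming only hyperbolicity, we find the generating function of the passage, with all derivatives, up to a remainder whose exponent is optimal. This gives a sign condition for a nondegenerate periodic chain of homoclinic orbits to $M$ to be $O(\sqrt\mu)$-shadowed on the level $H=\mu$. The condition is sufficient and, outside borderline cases, necessary. Nonperiodic and degenerate chains are also treated.
\end{abstract}

\section{Introduction}

Let $(\calM,\omega,H)$ be a Hamiltonian system of class $C^\infty$ with vector field $\vbf$, $\omega(\vbf,\cdot)=-dH$, and flow $\phi^t$. Put $\Sigma_\mu=H^{-1}(\mu)$. Let $M\subset\Sigma_0$ be a symplectic submanifold of dimension $2m\ge0$ and codimension $2k$ consisting of critical points of $H$. For $z\in M$, let $A(z)$ be the linearization of $\vbf$ on the symplectic complement $E_z$ of $T_zM$. The only standing hypothesis on the spectrum is
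$$
\alpha(z)=\min\{|\re\lambda|:\ \lambda\mbox{ is an eigenvalue of }A(z)\}>0 .
$$
Complex eigenvalues, resonances and Jordan blocks are allowed, and multiplicities may change with $z$.

We use the notation of Bolotin and Negrini \cite{BN}: the sign $+$ marks stable objects and the sign $-$ unstable ones. Thus $E_z=E_z^+\oplus E_z^-$, and $W^\pm(z)$ are the $k$-dimensional invariant manifolds tangent to $E_z^\pm$. The manifolds $W^\pm=\cup_zW^\pm(z)$ and the projections $\pi_\pm:W^\pm\to M$ with fibers $W^\pm(z)$ are smooth, and
\begin{equation}\label{eq:pull}
\omega|_{W^\pm}=\pi_\pm^*(\omega|_M),
\end{equation}
see \cite{Fen,DLS}.

A heteroclinic orbit from $c_-\in M$ to $c_+\in M$ is {\it transverse} if $TW^-(c_-)\cap TW^+=\R\vbf$ along it. The nearby heteroclinic orbits then join $z$ to $f(z)$, where $f$ is a symplectic map of a small neighborhood of $c_-$, called a branch of the {\it scattering map} \cite{DLS}. A {\it chain} is a sequence $\sigma=(\sigma_i)$ of transverse heteroclinic orbits with $\sigma_{i-1}(+\infty)=\sigma_i(-\infty)=c_i$. We say that it has a reflection at $c_i$. The branch $f_i$ defined by $\sigma_i$ takes $c_i$ to $c_{i+1}$. An $n$-periodic chain is {\it nondegenerate} if $1$ is not an eigenvalue of $DF(c_0)$, where $F=f_{n-1}\circ\dots\circ f_0$.

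Take small cross sections $N_i$ of the flow at the points $\sigma_i(0)$, small neighborhoods $U_i\subset\calM$ of $c_i$, and large numbers $\tau_i$ (see section \ref{sec:scatter}). A {\it passage} is a trajectory $\gamma:[0,T]\to\calM$, $T\ge2\tau_i+1$, from $N_{i-1}$ to $N_i$ such that $\gamma([\tau_i,T-\tau_i])\subset U_i$. An orbit {\it $\delta$-shadows} $\sigma$ if it is a concatenation of passages whose end points on $N_i$ are within $\delta$ of $\sigma_i(0)$. Outside $\cup U_i$ it is then $O(\delta)$-close to the chain. The durations of the passages are denoted by $T_i$. A periodic shadowing orbit is always meant to close up after $n$ passages.

For equal eigenvalues, the sign of the energy of shadowing orbits is decided by one number at each reflection, the symplectic angle \cite{BN}. In general this number has to be replaced by a function of time.

Call $\kappa\in(\alpha(z)/2,\alpha(z))$ {\it admissible} at $z$ if no eigenvalue of $A(z)$ has real part $2\kappa$. This is an open condition on $(z,\kappa)$. Eigenvalues with $|\re\lambda|<2\kappa$ will be called {\it weak}. Let $\hat E_z^\pm\subset E_z^\pm$ be the sums of their root spaces. For an orbit $\gamma_\pm$ in $W^\pm(z)$ there is a unique {\it limit vector} $v_\pm\in\hat E_z^\pm$ such that, in any chart,
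\begin{equation}\label{eq:limit}
\gamma_\pm(t)=z+e^{tA(z)}v_\pm+O(e^{-2\kappa|t|}),\qquad t\to\pm\infty
\end{equation}
(see section \ref{sec:coord}). The {\it angle function} and the {\it energy function} of the pair $\gamma_+,\gamma_-$ are
\begin{equation}\label{eq:ah}
a(T)=\omega(e^{TA(z)}v_+,v_-),\qquad h(T)=-\frac{da}{dT}.
\end{equation}
Both are exponential polynomials. So either $h\equiv0$, or
\begin{equation}\label{eq:P}
h(T)=T^de^{-\rho T}(P(T)+o(1)),\qquad T\to+\infty,
\end{equation}
where $\alpha(z)\le\rho<2\kappa$, $d\ge0$ is an integer, and $P\not\equiv0$ is a real trigonometric polynomial, possibly with incommensurable frequencies.

Let $h_i$ be the energy function of the pair $\sigma_{i-1},\sigma_i$, computed with an exponent $\kappa_i$ admissible at $c_i$. Let $\rho_i,d_i,P_i$ be as in (\ref{eq:P}). Put $\alpha_i=\alpha(c_i)$, and let $\nu_i$ be the largest size of a Jordan block of $A(c_i)$ with $\re\lambda=\alpha_i$. For a periodic chain we take $\kappa_i$ so close to $\alpha_i$ that all eigenvalues with $|\re\lambda|<2\alpha_i$ are weak. Then $h_i$ does not depend on $\kappa_i$.

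\begin{defin}
The reflection at $c_i$ is positive if $h_i\not\equiv0$ and $\sup P_i>0$. It is strictly negative if $h_i\not\equiv0$ and $\sup P_i<0$. A positive reflection is oscillating if $\inf P_i<0$.
\end{defin}

A change of the time origins on the heteroclinic orbits only translates $h_i$, so it does not affect these properties.

\begin{thm}\label{thm:period}
Let $\sigma$ be a nondegenerate $n$-periodic chain. If all reflections are positive, then for all sufficiently small $\mu>0$:
\begin{itemize}
\item There is a periodic orbit $\gamma_\mu\subset\Sigma_\mu$ with passage times
\begin{equation}\label{eq:times}
T_i=\frac{|\ln\mu|+d_i\ln|\ln\mu|}{\rho_i}+O(1)
\end{equation}
which $O(\delta_\mu)$-shadows $\sigma$, where $\delta_\mu=\max_iT_i^{2\nu_i-1}e^{-\alpha_iT_i}=o(\sqrt\mu)$. For all $t$,
\begin{equation}\label{eq:dist}
\mathrm{dist}(\gamma_\mu(t),\cup_i\sigma_i(\R))\le\const\cdot\max_iT_i^{\nu_i-1}e^{-\alpha_iT_i/2}.
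\end{equation}
\item If all $P_i$ are constants, then $\gamma_\mu$ is smooth in $\mu$, and no other periodic orbit in $\Sigma_\mu$ $\sqrt\mu$-shadows $\sigma$.
\item If $n'$ reflections are oscillating, then at least $\const\,|\ln\mu|^{n'}$ periodic orbits in $\Sigma_\mu$ $\sqrt\mu$-shadow $\sigma$. If $n'=n$, then $\Sigma_0$ contains an infinite sequence of periodic orbits converging to the chain.
\end{itemize}
Conversely, if some reflection is strictly negative, then for any $C>0$ and all sufficiently small $\mu>0$ no orbit in $\Sigma_\mu$ $C\sqrt\mu$-shadows $\sigma$.
\end{thm}

\begin{rem}
For $\mu<0$ the theorem and its proof hold with $-P_i$ in place of $P_i$. Two borderline cases are left undecided. The first is $\sup P_i=0$, which requires a real and a nonreal eigenvalue with the same real part. The second is $h_i\equiv0$. Then the sign of the energy of a passage is not determined by the flows on $W^\pm$, see section \ref{sec:ex}.
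\end{rem}

Theorem \ref{thm:period} comes from a statement about arbitrary chains, finite or infinite. Fix finitely many triples $(f,Q,\kappa)$, where $f$ is a branch with its cross section, $Q$ is a compact subset of its domain, and $\kappa$ is admissible on $Q$. Any compact subset of the domain is covered by finitely many such $Q$. We consider chains such that $c_i\in Q_i$ for some triples $(f_i,Q_i,\kappa_i)$ from this list. Suppose that the operator
$$
\calD:(\zeta_i)\mapsto(\zeta_i-Df_{i-1}(c_{i-1})\zeta_{i-1}),\qquad\zeta_i\in T_{c_i}M,
$$
has a linear right inverse whose norm in $l_\infty$ is at most $K$, where $K\ge1$.

\begin{thm}\label{thm:chain}
There is $C>0$, depending only on the list of triples, with the following property. Let $\mu\in\R$ and $0<\delta\le(CK^2)^{-1}$. Suppose that for each reflection there are $T_i',T_i''\ge|\ln\delta|/\kappa_i$ such that
\begin{equation}\label{eq:sign}
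h_i(T_i')\ge\mu+CK\delta^2,\qquad h_i(T_i'')\le\mu-CK\delta^2.
\end{equation}
Then $\sigma$ is $CK\delta$-shadowed by an orbit in $\Sigma_\mu$ with $T_i$ between $T_i'$ and $T_i''$. If all the data are $n$-periodic and $\calD$ is taken on $n$-periodic sequences, the orbit is periodic.
\end{thm}

\begin{cor}\label{cor:uniform}
Let $0<\eps<1$ and $l>0$. Suppose that for every $i$, each interval of length $l$ in $[l,\infty)$ contains a point where $h_i(T)\ge e^{-(2-\eps)\kappa_iT}$. There are $\theta,\mu_0>0$, depending only on $\eps,l$ and the list, such that $\sigma$ is $\sqrt\mu$-shadowed on $\Sigma_\mu$ whenever $0<\mu\le\mu_0$ and $K\le\mu^{-\theta}$.
\end{cor}

On a compact hyperbolic set of the scattering map, $K$ is bounded. The corollary applies there even if the type of the spectrum varies over the set. Every finite chain of length $n$ has $K\le\const^n$, so chains of length up to $\const\,|\ln\mu|$ need no nondegeneracy condition.

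If the type of the leading eigenvalues is locally constant, the scattering map itself survives, and not only its nondegenerate orbits. Suppose that $h_i\not\equiv0$ and $\rho_i=\alpha_i$. We call the reflection a {\it node} if the eigenvalues of $A(c_i)$ with $\re\lambda=\alpha_i$ continue, for $z$ near $c_i$, as one real semisimple eigenvalue. We call it a {\it focus} if they continue as one conjugate pair of nonreal semisimple eigenvalues. Any multiplicity is allowed. Let $j_0(z)\in N_0$ be the point of the heteroclinic orbit from $z$ to $f_0(z)$.

\begin{thm}\label{thm:center}
Let $\sigma$ be an $n$-periodic chain, possibly degenerate, in which each reflection is a positive node or a focus. There are neighborhoods $V\subset V'$ of $c_0$ in $M$ such that for any $r\ge1$, $\eps>0$ and all sufficiently small $\mu>0$ there exist $C^r$ embeddings
$$
j:V'\to N_0\cap\Sigma_\mu,\qquad F_\mu:V\to V',
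$$
$\eps$-close in $C^r$ to $j_0$ and $F$, for which the orbit of $j(z)$, $z\in V$, arrives at $j(F_\mu(z))$ after $n$ passages. If all reflections are foci, this holds for all small $|\mu|$, including $\mu=0$.
\end{thm}

\begin{rem}
The map $F_\mu$ preserves the form $j^*\omega$, which is close to $\omega|_M$ by (\ref{eq:pull}). Let $c_0$ be an elliptic fixed point of $F$ without resonances of order $\le4$ and with nondegenerate Birkhoff normal form. These conditions are open, so $F_\mu$ has a fixed point of the same kind. KAM theory \cite{AKN} then gives $(m+1)$-dimensional invariant tori in $\Sigma_\mu$ running along the chain.
\end{rem}

The closest earlier work is \cite{BN}, where $A(z)|_{E_z^\pm}=\mp\lambda(z)I$. For this spectrum the periodic orbit $\gamma_\mu$ is constructed there, and shadowing of hyperbolic sets is stated without proof. The case of a simple real leading eigenvalue is announced. Bolotin \cite{B17} proved shadowing of hyperbolic sets for systems with Newtonian singularities, which again have equal eigenvalues. He needs only finite smoothness, which we do not pursue. Related passages in slow--fast systems are studied in \cite{B20,B23} and, for simple complex leading eigenvalues, in \cite{B25}.

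Much more is known when $M$ is a point. For a simple real leading eigenvalue see \cite{TS,BR,Tur} and, in connection with Arnold diffusion, \cite{KZ,CZ}. For a saddle-focus see \cite{Dev,BS}; the last item of Theorem \ref{thm:period} extends a phenomenon found by Devaney. To our knowledge, the earlier shadowing theorems on a prescribed energy level all fix the type of the leading eigenvalues. For a single homoclinic loop, a family of periodic orbits parametrized by the period is obtained in \cite{VF} without such assumptions.

Our main result is the local Theorem \ref{thm:time}, together with its fixed energy form, Theorem \ref{thm:energy}. It says that a passage of duration $T$ has energy $h(T)+O(e^{-2\kappa T})$. The gluing of passages produces an error of the same order, and this is why the whole band $\alpha\le\rho<2\alpha$ can be reached. The estimates improve those of \cite{BN} for equal eigenvalues too, see Corollary \ref{cor:equal}.

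Several tools are borrowed. The boundary value problem is due to Shilnikov \cite{Sh}, see also \cite{Deng}, and its symplectic form for a critical manifold is from \cite{BN}. Coordinates in which the leading components of the flows on $W^\pm$ are linear go back to Ovsyannikov and Shilnikov, see \cite{SSTC}. Instead of the variational argument of \cite{BN} we use Lin's idea \cite{Lin,VF}: the passage times are prescribed first, and jumps of the energy are allowed. We remove the jumps by the Poincar\'e--Miranda theorem, which needs only a change of sign. Theorem \ref{thm:center} is a counterpart of the invariant laminations near homoclinic channels of symplectic maps \cite{GT}.

\section{Examples of energy functions}\label{sec:ex}

Let $-B$ be the matrix of $A(z)$ on $E_z^+$. In dual bases of $E_z^\pm$ we have $a(T)=-\langle v_-,e^{-TB}v_+\rangle$.

If $B=\lambda I$, then $h(T)=\lambda a_0e^{-\lambda T}$, where $a_0=\omega(v_+,v_-)$. Positivity means $a_0>0$, as in \cite{BN}. In Theorem \ref{thm:period} we get $T_i=|\ln\mu|/\lambda(c_i)+O(1)$ and $\delta_\mu=O(\mu|\ln\mu|)$, and the distance (\ref{eq:dist}) is $O(\sqrt\mu)$. This recovers Theorem 1.1 of \cite{BN}.

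If $B=\lambda I+N$ is a $2\times2$ Jordan block, then
$$
h(T)=\lambda\langle v_-,Nv_+\rangle Te^{-\lambda T}+O(e^{-\lambda T}).
$$
Let $\langle v_-,Nv_+\rangle>0$. The two heteroclinic orbits are tangent at $z$ to the vectors $Nv_+$ and $N^\top v_-$, whose symplectic angle is zero. Nevertheless the reflection is positive, with $d=1$.

If no weak eigenvalue is real and $h\not\equiv0$, then $P$ has mean value zero. The reflection is oscillating, and it puts no restriction on the sign of $\mu$.

The last example shows that our exponents are optimal. Let $m=0$, $q,p\in\R^2=\C$, and
$$
H=-I+\beta J^2,\qquad I+iJ=\bar qp,\qquad\beta=\pm1.
$$
Here $\alpha=1$, the functions $I,J$ are first integrals, and $\dot q=(-1+2i\beta J)q$. On a trajectory with $q(0)=q_+$ and $p(T)=p_-$ we therefore have $I+iJ=e^{-T-2i\beta JT}\bar q_+p_-$. Let $\bar q_+p_-=-a_0+ib$, where $b>0$ is fixed and $0\le a_0\le b$. Then $J=be^{-T}(1+o(1))$ and, uniformly in $a_0$,
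\begin{equation}\label{eq:ex}
H=a_0e^{-T}-2\beta b^2Te^{-2T}(1+o(1)),\qquad h(T)=a_0e^{-T}.
\end{equation}
Thus $H-h$ is not $O(e^{-2\alpha T})$. If $h\equiv0$, the sign of $H$ is $-\beta$, although the flows on $W^\pm$ do not depend on $\beta$. Finally, for $\beta=1$ and large $T$ we have $H\le a_0e^{-T}-e^{-2T}\le a_0^2/4$. So a long connection of energy $\mu$ requires $a_0\ge2\sqrt\mu$.

The remaining sections go from local to global. Section \ref{sec:coord} provides coordinates near $M$. The connection theorems are stated in section \ref{sec:local}, and their proof is completed in section \ref{sec:proof}. Section \ref{sec:scatter} transfers them to the cross sections $N_i$, and section \ref{sec:glue} contains the proofs of Theorems \ref{thm:period}--\ref{thm:center}.

\section{Coordinates adapted to the stable and unstable manifolds}\label{sec:coord}

Fix $c\in M$ and $\kappa$ admissible at $c$. A symbol such as $O(p''qq)$ denotes a sum of monomials $p''_iq_jq_l$ with smooth coefficients.

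\begin{prop}\label{prop:normal}
There are coordinates $z=(x,y)$, $q=(q',q'')$, $p=(p',p'')$ centered at $c$ such that $\omega=dy\wedge dx+dp\wedge dq$ and:
\begin{itemize}
\item Locally $W^+=\{p=0\}$, $W^-=\{q=0\}$, and $\pi_\pm=z$ on $W^\pm$.
\item $H=-\langle p,B(z)q\rangle+R$ with $B=\diag(B',B'')$. The eigenvalues of $B'$ satisfy $\kappa<\re\lambda<2\kappa$, those of $B''$ satisfy $\re\lambda>2\kappa$, and
\begin{equation}\label{eq:R}
R=O(p''qq)+O(q''pp)+O(ppqq).
\end{equation}
\end{itemize}
\end{prop}

\begin{proof}
Take Darboux coordinates $z$ on $M$, a smooth frame of $E^+$ respecting the spectral splitting at $|\re\lambda|=2\kappa$, and the $\omega$-dual frame of $E^-$. Let $\psi_+(z,q)$ and $\psi_-(z,p)$ parametrize $W^\pm(z)$, with $\psi_\pm(z,0)=z$ and with derivatives at $0$ given by the frames. The sum $\psi_+(z,q)+\psi_-(z,p)-z$, taken in any chart, defines coordinates satisfying the first item.

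The forms $\omega$ and $\omega_0=dy\wedge dx+dp\wedge dq$ agree at the points of $M$. By (\ref{eq:pull}) they have the same restrictions to $W^\pm$. The homotopy $(z,tq,tp)$ preserves $W^\pm$. Hence the homotopy formula gives a primitive $\vartheta$ of $\omega-\omega_0$ which vanishes to second order on $M$ and has zero restrictions to $W^\pm$. Following Moser, put $\omega_t=\omega_0+t(\omega-\omega_0)$ and define $X_t$ by $\omega_t(X_t,\cdot)=-\vartheta$. The kernel of $\omega_t|_{W^\pm}$ is the tangent space to the fiber. Its dimension $k$ equals the codimension of $W^\pm$, so it is the whole $\omega_t$-complement of $TW^\pm$. Thus $X_t$ is tangent to the fibers $W^\pm(z)$. Its time one map makes the coordinates symplectic, preserves the first item, and is tangent to the identity along $M$. Since $H=0$ on $W^\pm$, the quadratic part of $H$ is $-\langle p,B(z)q\rangle$ with $B$ as required.

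On $W^+$ the system is $\dot z=0$, $\dot q=-B(z)q+F_+(z,q)$ with $F_+=O(qq)$. The solution $q(t;z,q)$ is $O(e^{-\kappa t})$. By induction, so is each of its derivatives in $(z,q)$: it solves a linear equation with matrix close to $-B(0)$ and with a forcing term $O(e^{-\kappa t})$. Each derivative of $e^{tB'(z)}$ is $O(e^{(2\kappa-\eps)t})$ for some $\eps>0$. Therefore
$$
\chi'(z,q)=\lim_{t\to\infty}e^{tB'(z)}q'(t;z,q)=q'+\int_0^\infty e^{tB'(z)}F_+'(z,q(t;z,q))\,dt
$$
is smooth and equals $q'+O(qq)$. Along solutions, $\dot\chi'=-B'(z)\chi'$.

Put $\chi=(\chi',q'')$ and pass to new variables $(X,Y,Q,P)$ by the generating function $\langle x,Y\rangle+\langle P,\chi(x,Y,q)\rangle$. This symplectic change is $(z,q,0)\mapsto(z,\chi(z,q),0)$ on $W^+$ and the identity on $W^-$. After it, $F_+'=0$. Now exchange the roles of $q$ and $p$. We obtain on $W^-$ the equation $\dot p=B(z)^\top p-F_-(z,p)$ with $F_-=O(pp)$ and $F_-'=0$, and nothing changes on $W^+$.

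The function $H+\langle p,Bq\rangle-\langle p'',F_+''\rangle-\langle F_-'',q''\rangle$ vanishes together with its first derivatives on $\{p=0\}$ and on $\{q=0\}$. Taylor's formula in $p$, and then in $q$, shows that it is $O(ppqq)$.
\end{proof}

On $W^+$ we now have $q'(t)=e^{-tB'(z)}q'(0)$ and $q''(t)=O(e^{-2\kappa t})$, and similarly on $W^-$. So (\ref{eq:limit}) holds with $v_+=q'(0)$ and $v_-=p'(0)$. A change of chart adds only $O(e^{-2\kappa|t|})$. The limit vector is unique because no nonzero solution in $\hat E_z^\pm$ is $O(e^{-2\kappa|t|})$.

\section{Local connection}\label{sec:local}

We work in the coordinates of Proposition \ref{prop:normal}. Let
$$
U=\{|z|,|q|,|p|<r_1\},\qquad D_r=\{Z=(x_+,y_-,q_+,p_-):|Z|\le r\}.
$$
For $Z\in D_r$ put $z_*=(x_+,y_-)$, $\gamma_+(t)=\phi^t(z_*,q_+,0)$ and $\gamma_-(t)=\phi^t(z_*,0,p_-)$. The functions (\ref{eq:ah}) of this pair are
$$
a(Z,T)=-\langle p_-',e^{-TB'(z_*)}q_+'\rangle,\qquad h(Z,T)=-\langle p_-',B'(z_*)e^{-TB'(z_*)}q_+'\rangle.
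$$
We write $\calO(g)$ for a function which is $O(g)$ together with each of its partial derivatives in $(Z,T)$. The constants may depend on the order of the derivative. By Cauchy's formula for the matrix exponential, $a$ and $h$ are $\calO(e^{-\kappa T})$.

\begin{thm}[Fixed time connection]\label{thm:time}
Let $r_1$, and then $r$, be small enough. For all $Z\in D_r$ and $T\ge1$:
\begin{itemize}
\item Exactly one trajectory $\gamma:[0,T]\to U$ satisfies
\begin{equation}\label{eq:BC}
x(0)=x_+,\quad q(0)=q_+,\quad y(T)=y_-,\quad p(T)=p_-.
\end{equation}
It is smooth in $(Z,T)$, and uniformly in $t$,
\begin{equation}\label{eq:sum}
\gamma(t)=\gamma_+(t)+\gamma_-(t-T)-(z_*,0,0)+O(e^{-\kappa T}).
\end{equation}
\item Its energy is
\begin{equation}\label{eq:energy}
H(\gamma)=h(Z,T)+\calO(e^{-2\kappa T}).
\end{equation}
\item The end points $\gamma(0)=(x_+,y_+,q_+,p_+)$ and $\gamma(T)=(x_-,y_-,q_-,p_-)$ are related by
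\begin{equation}\label{eq:dL}
dL=y_+\,dx_++x_-\,dy_-+p_+\,dq_++q_-\,dp_-+H(\gamma)\,dT,
\end{equation}
with the generating function
\begin{equation}\label{eq:L}
L(Z,T)=\langle x_+,y_-\rangle-a(Z,T)+\calO(e^{-2\kappa T}).
\end{equation}
\end{itemize}
\end{thm}

Here $\kappa$ may be arbitrarily close to $\alpha(c)$. By (\ref{eq:ex}), it cannot be replaced by $\alpha(c)$.

\begin{thm}[Fixed energy connection]\label{thm:energy}
Let $Z\in D_r$, and consider the trajectories of Theorem \ref{thm:time}.
\begin{itemize}
\item Let $h(Z,\cdot)$ have the form (\ref{eq:P}). If $\sup P>0$, then for each small $\mu>0$ one of them lies in $\Sigma_\mu$ and has
$$
T=t(\mu)+O(1),\qquad t(\mu)=\rho^{-1}(|\ln\mu|+d\ln|\ln\mu|).
$$
If $\sup P<0$, those with large $T$ have negative energy. If $P$ takes both signs, infinitely many of them lie in $\Sigma_0$.
\item There is a constant $C$, independent of $Z$, with the following property. Let $T_*\ge2$, $0<\Delta\le1$, $h(Z,T_*)=\mu$, and
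$$
|\partial_Th(Z,T)|\ge b\ge C\Delta^{-1}e^{-2\kappa T_*}\quad\mbox{for}\quad|T-T_*|\le\Delta .
$$
Then the energy equals $\mu$ for exactly one time $T_\mu$ in this interval. This time continues smoothly to nearby $(Z,\mu)$. The end points are related by the generating function $R_\mu(Z)=L(Z,T_\mu)-\mu T_\mu$, and
\begin{align*}
&|T_\mu-T_*|\le Cb^{-1}e^{-2\kappa T_*},\\
&|R_\mu(Z)-\langle x_+,y_-\rangle+a(Z,T_*)+\mu T_*|\le Ce^{-2\kappa T_*}.
\end{align*}
\end{itemize}
\end{thm}

Theorem \ref{thm:time} is proved in the next section. To derive Theorem \ref{thm:energy} from it, we use a simple fact which will be needed again later.

\begin{lem}\label{lem:ap}
Let $g(T)=T^de^{-\rho T}(P(T)+o(1))$ and $\sup P>0$. There is $l>0$ such that for small $\mu>0$ each interval of length $l$ in $[t(\mu)/2,t(\mu)-l]$ contains a point where $g\ge2\mu$, while $|g|\le\mu/2$ on $[t(\mu)+l,\infty)$.
\end{lem}

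\begin{proof}
The function $P$ is bounded and almost periodic, so it exceeds $\frac12\sup P$ somewhere in every sufficiently long interval. The function $T^de^{-\rho T}$ decreases for large $T$. Its values at $t(\mu)\pm l$ are $\mu\rho^{-d}e^{\mp\rho l}(1+o(1))$. Take $l$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:energy}]
Since $\rho<2\kappa$, the energy (\ref{eq:energy}) also has the form (\ref{eq:P}). Lemma \ref{lem:ap} and the intermediate value theorem give the first item.

On the interval $|T-T_*|\le\Delta$, the difference $H(\gamma)-h$ and its $T$-derivative are bounded by $\beta=C_0e^{-2\kappa T_*}$. If $C\ge2C_0$, then $H(\gamma)-\mu$ changes sign there and $|\partial_TH(\gamma)|\ge b/2$. This gives a unique simple root $T_\mu$, and $|h(Z,T_\mu)-\mu|\le\beta$. Hence $|T_\mu-T_*|\le\beta/b$. By monotonicity of $h$, we have $|\partial_T(a+\mu T)|=|\mu-h|\le\beta$ between $T_*$ and $T_\mu$. The claims about $R_\mu$ now follow from (\ref{eq:dL}) and (\ref{eq:L}).
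\end{proof}

\begin{cor}\label{cor:equal}
Let $B(z)=\lambda(z)I$ and $0<\eps<1/2$. Put $\lambda=\lambda(z_*)$ and $a_0=-\langle p_-,q_+\rangle$. If $r$ and $\mu>0$ are small enough and $a_0\ge\mu^{1/2-\eps}$, then there is a connection of energy $\mu$ with
\begin{align*}
T_\mu&=\frac1\lambda\ln\frac{\lambda a_0}\mu+O\big(\mu^{-1}(\mu/a_0)^{2-\eps}\big),\\
R_\mu&=\langle x_+,y_-\rangle-\frac\mu\lambda\Big(1+\ln\frac{\lambda a_0}\mu\Big)+O\big((\mu/a_0)^{2-\eps}\big).
\end{align*}
Where $a_0$ is bounded away from zero, the estimates hold with all derivatives in $Z$.
\end{cor}

\begin{proof}
Choose $\kappa$ and $r$ so that $2\kappa\ge(2-\eps/2)\lambda$. Apply the second item of Theorem \ref{thm:energy} with $T_*=\lambda^{-1}\ln(\lambda a_0/\mu)$, $\Delta=1$ and $b=\lambda e^{-\lambda}\mu$. This is possible because $e^{-2\kappa T_*}=O((\mu/a_0)^{2-\eps})=o(\mu)$.

If $a_0$ is bounded away from zero, the derivatives of $T_*$ in $Z$ are $O(|\ln\mu|)$. For $T=T_*+t$, $|t|\le1$, the equation $H(\gamma)=\mu$ becomes $e^{-\lambda t}=1+O(\mu^{1-\eps})$, with all derivatives in $(Z,t)$. So its root is $O(\mu^{1-\eps})$ with all derivatives, and it remains to substitute it in (\ref{eq:L}).
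\end{proof}

\begin{rem}
For $a_0$ bounded away from zero, the errors are $O(\mu^{1-\eps})$ for the time and $O(\mu^{2-\eps})$ for the generating function. The corresponding errors in Theorems 4.3 and 4.4 of \cite{BN} are $O(\sqrt\mu)$ and $O(\mu|\ln\mu|)$. A remark in \cite{BN} says that angles down to $C\mu^{1/3}$ can be admitted. By section \ref{sec:ex}, the exponent $1/2$ obtained here is the best possible.
\end{rem}

\section{Proof of the fixed time connection theorem}\label{sec:proof}

The spectral inequalities of Proposition \ref{prop:normal} survive a small increase of $\kappa$. So it suffices to prove the estimates with extra factors $T$ or $T^2$.

To control derivatives in $T$, we keep the interval $[0,T]$ fixed and use the Hamiltonian $\theta H$, $|\theta-1|\le r$. This is equivalent to the problem for $H$ on $[0,\theta T]$. Hence for the end points and the value of $H$ we have $\partial_T^j=T^{-j}\partial_\theta^j$ at $\theta=1$.

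Put $\eps_+=e^{-\kappa t}$, $\eps_-=e^{-\kappa(T-t)}$, and scale the weak and strong components differently:
\begin{equation}\label{eq:scale}
q=(\eps_+\xi',\eps_+^2\xi''),\qquad p=(\eps_-\eta',\eps_-^2\eta'').
\end{equation}
Let $O_2$ denote a smooth function of $(z,\theta-1,\xi,\eta)$ and of $\eps_\pm\in[0,1]$ which vanishes to second order at $(z,\theta-1,\xi,\eta)=0$. By (\ref{eq:R}),
$$
\partial_{p'}R=O(pq'')+O(pqq),\qquad\partial_{p''}R=O(pq'')+O(qq).
$$
Since $\eps_+\eps_-=e^{-\kappa T}$, we get
\begin{equation}\label{eq:orders}
\begin{aligned}
&\partial_{p'}R=e^{-\kappa T}\eps_+O_2,&&\partial_{p''}R=\eps_+^2O_2,\\
&\partial_zH=e^{-\kappa T}O_2,&&R=e^{-2\kappa T}O_2,
\end{aligned}
\end{equation}
and symmetric formulas for $\partial_qR$. The equations of motion become
$$
\dot z=e^{-\kappa T}O_2,\qquad\dot\xi=-G\xi+O_2,\qquad\dot\eta=G^\top\eta+O_2,
$$
where the spectrum of $G=\diag(B'(0)-\kappa I,B''(0)-2\kappa I)$ lies in the open right half-plane. With the boundary conditions (\ref{eq:BC}) they read
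\begin{align*}
x(t)&=x_++e^{-\kappa T}\int_0^tO_2\,ds,\qquad y(t)=y_--e^{-\kappa T}\int_t^TO_2\,ds,\\
\xi(t)&=e^{-tG}q_++\int_0^te^{-(t-s)G}O_2\,ds,\\
\eta(t)&=e^{-(T-t)G^\top}p_--\int_t^Te^{-(s-t)G^\top}O_2\,ds.
\end{align*}
The linear operators here are bounded in $C^0[0,T]$ uniformly in $T$, because $Te^{-\kappa T}\le1/\kappa$ and $\|e^{-tG}\|$ decays exponentially. The substitution operators defined by the functions $O_2$ are smooth, with derivatives bounded uniformly in $T$. Take $C_1$ large and then $r$ small. The right hand sides map the ball $\|(z,\xi,\eta)\|\le C_1r$ into itself with Lipschitz constant at most $1/2$. The fixed point gives a trajectory in $U$. By the implicit function theorem it is smooth in $(Z,\theta)$, and each derivative is bounded in $C^0[0,T]$ uniformly in $T$.

Next we check uniqueness in $U$. Along any trajectory in $U$,
$$
\dot q=(-B(0)+O(r_1))q,\qquad\dot q''=(-B''(0)+O(r_1))q''+O(|q|^2).
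$$
For small $r_1$, conditions (\ref{eq:BC}) imply $|q|\le Cr\eps_+$ and then $|q''|\le Cr\eps_+^2$. In the same way $|p|\le Cr\eps_-$ and $|p''|\le Cr\eps_-^2$. As $\dot z=O(|p||q|)$, also $|z|\le Cr$. The constant $C$ does not depend on $r$ and $T$, so the trajectory lies in our ball if $C_1$ was taken large enough. The same holds for $\theta H$, and smoothness in $T$ follows.

In the next computation, $\calO$ refers to derivatives in $(Z,\theta)$ at $\theta=1$, with $t$ and $T$ fixed. The equations for $x,y$ give $z(t)=z_*+\calO(Te^{-\kappa T})$. Together with (\ref{eq:scale}) and (\ref{eq:orders}), this yields
$$
\dot q'=-\theta B'(z_*)q'+\calO(Te^{-\kappa T}e^{-\kappa t}).
$$
Since $e^{-t\theta B'(z_*)}=\calO(e^{-\kappa t})$, variation of constants gives
$$
q'(T)=e^{-\theta TB'(z_*)}q_+'+\calO(T^2e^{-2\kappa T}).
$$
Evaluate $H$ at $t=T$. Both $\langle p'',B''q''\rangle$ and $R$ are $\calO(e^{-2\kappa T})$. Hence
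$$
H(\gamma)=-\langle p_-',B'(z(T))q'(T)\rangle+\calO(e^{-2\kappa T})=h(Z,\theta T)+\calO(T^2e^{-2\kappa T}),
$$
which proves (\ref{eq:energy}).

From now on $\theta=1$. We have $\partial_pH(z,q,p)-\partial_pH(z,q,0)=O(pq)$, so $\dot q=\partial_pH(z_*,q,0)+O(Te^{-\kappa T})$. The difference of the $q$-components of $\gamma$ and $\gamma_+$ vanishes at $t=0$. It solves a linear equation with matrix $-B(0)+O(r_1)$ and forcing term $O(Te^{-\kappa T})$, and so it is $O(Te^{-\kappa T})$. The same argument applies to $p$, and (\ref{eq:sum}) follows.

Finally, set
$$
L=\langle x_-,y_-\rangle+\langle q_-,p_-\rangle-\int_\gamma(y\,dx+p\,dq-H\,dt).
$$
The formula for the variation of the action gives (\ref{eq:dL}). The quantities $x_--x_+$, $q_-$ and the integral are $O(Te^{-\kappa T})$. Thus $L\to\langle x_+,y_-\rangle$ as $T\to\infty$. Integrating $\partial_TL=H(\gamma)$ from $T$ to $\infty$ and using (\ref{eq:energy}), we obtain (\ref{eq:L}). \qed

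\section{Passages and the scattering map}\label{sec:scatter}

Let $N$ be a small cross section of a transverse heteroclinic orbit, and let $W^\pm\cap N$ mean the local pieces containing this orbit. In $N\cap\Sigma_0$, the tangent spaces to $W^+\cap N$ and to the fiber of $\pi_-$ are complementary. So $W^+\cap N$ and $W^-\cap N$ meet transversely along a $2m$-dimensional manifold $\Gamma$, and $\pi_-|_\Gamma$ is a local diffeomorphism. By (\ref{eq:pull}) so is $\pi_+|_\Gamma$, and the branch of the scattering map is $f=\pi_+\circ(\pi_-|_\Gamma)^{-1}$.

There are coordinates $(z,u,s,H)$ on $N$, with $u,s\in\R^{k-1}$, such that
\begin{equation}\label{eq:section}
\begin{aligned}
W^-\cap N&=\{s=0,\ H=0\},&\pi_-&=z,\\
W^+\cap N&=\{u=0,\ H=0\},&\pi_+&=f(z).
\end{aligned}
\end{equation}
Indeed, straighten the two transverse manifolds so that $z=\pi_-$ on $\Gamma$. Then replace $z$ by $\pi_-(z,u,0,0)+f^{-1}(\pi_+(z,0,s,0))-z$.

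Consider a reflection of a chain at $c_i$. On $N_j$ we write the coordinates as $(c_j+\zeta_j,u_j,s_j,H)$. Put
$$
g_i(\zeta)=f_{i-1}(c_{i-1}+\zeta)-c_i,\qquad w=w_i=(\zeta_{i-1},s_{i-1},u_i).
$$
The points $(c_{i-1}+\zeta_{i-1},0,s_{i-1},0)\in N_{i-1}$ and $(c_i+g_i(\zeta_{i-1}),u_i,0,0)\in N_i$ lie on the stable and unstable manifolds of the same equilibrium. Let $h_i(w,T)$ be the energy function of their orbits, so that $h_i(0,T)=h_i(T)$. From now on, $\calO$ refers to derivatives in $(w,T)$.

Apply Theorem \ref{thm:time} at $c=c_i$ with $\kappa=\kappa_i$. We take $U_i=U$ so small that it misses the cross sections. We take $\tau=\tau_i$ so large that
$$
\sigma_{i-1}(\tau)=(0,q^0,0),\qquad\sigma_i(-\tau)=(0,0,p^0),
$$
with $Z^0=(0,0,q^0,p^0)$ in the interior of $D_r$.

\begin{prop}\label{prop:cross}
For all $w$ in a ball centered at $0$ and all large $T$, there is a passage of duration $T$ with end points
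\begin{equation}\label{eq:cross}
\zeta_i=g_i(\zeta_{i-1})+\Phi_i^z(w,T),\qquad s_i=\Phi_i^s(w,T),\qquad u_{i-1}=\Phi_i^u(w,T)
\end{equation}
and energy $\calE_i(w,T)$. The functions $\Phi_i$ and $h_i$ are $\calO(e^{-\kappa_iT})$, and
\begin{align}
\calE_i(w,T)&=h_i(w,T)+\calO(e^{-2\kappa_iT}),\label{eq:calE}\\
|\Phi_i(w,T)|&\le C(T^{2\nu_i-1}e^{-\alpha_iT}+|w|e^{-\kappa_iT}).\label{eq:fine}
\end{align}
Every passage with end points close enough to $\sigma_{i-1}(0)$ and $\sigma_i(0)$ belongs to this family. Its duration tends to infinity as the end points tend to $\sigma_{i-1}(0)$ and $\sigma_i(0)$.
\end{prop}

\begin{proof}
Extend the coordinates on $N_{i-1}$ and $N_i$ to flow boxes by adding the times $t_{i-1}$ and $t_i$. For $Z$ near $Z^0$, let $\gamma$ be the trajectory of Theorem \ref{thm:time} of duration $T-2\tau$. Let $\Psi_T(Z)$ consist of the coordinates $(\zeta_{i-1},s_{i-1},t_{i-1})$ of $\phi^{-\tau}(\gamma(0))$ and the coordinates $(u_i,t_i)$ of $\phi^\tau(\gamma(T-2\tau))$. By (\ref{eq:dL}) and (\ref{eq:L}),
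\begin{equation}\label{eq:ends}
\gamma(0)=(z_*,q_+,0)+\calO(e^{-\kappa T}),\quad\gamma(T-2\tau)=(z_*,0,p_-)+\calO(e^{-\kappa T}),
\end{equation}
with derivatives in $(Z,T)$. Hence $\Psi_T=\Psi_\infty+\calO(e^{-\kappa T})$.

The map $\Psi_\infty$ is a local diffeomorphism. Indeed, by (\ref{eq:section}), $(z_*,q_+)\mapsto(\zeta_{i-1},s_{i-1},t_{i-1})$ is a change of coordinates on $W^+$. For fixed $z_*$, the map $p_-\mapsto(u_i,t_i)$ is a change of coordinates on $W^-(z_*)$. So for large $T$ the map $\Psi_T$ is invertible on a fixed neighborhood of $Z^0$, and $\Psi_T^{-1}=\Psi_\infty^{-1}+\calO(e^{-\kappa T})$.

Setting $t_{i-1}=t_i=0$, we obtain a passage with $Z=Z_\infty(w)+\calO(e^{-\kappa T})$. Formulas (\ref{eq:section}) and (\ref{eq:ends}) give (\ref{eq:cross}) with $\Phi_i=\calO(e^{-\kappa T})$. The time shifts by $\pm\tau$ multiply the limit vectors by $e^{\pm\tau A}$. Since $e^{\tau A}$ preserves $\omega$, we have $h(Z_\infty(w),T-2\tau)=h_i(w,T)$. Now (\ref{eq:calE}) follows from (\ref{eq:energy}) and $h=\calO(e^{-\kappa T})$.

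By (\ref{eq:dL}) and (\ref{eq:L}), the errors in (\ref{eq:ends}) are in fact $O(|\partial_Za|+e^{-2\kappa T})$. The same bound therefore holds for $Z-Z_\infty$ and for $\Phi_i$. At $z=0$ we have $\|e^{-tB'}\|\le C(1+t)^{\nu_i-1}e^{-\alpha_it}$, and so
$$
\partial_ze^{-TB'}=-\int_0^Te^{-(T-t)B'}(\partial_zB')e^{-tB'}\,dt=O(T^{2\nu_i-1}e^{-\alpha_iT}).
$$
Moving from $0$ to $z_*$ changes $\partial_Za$ by $O(|z_*|e^{-\kappa T})$, and $z_*=O(|w|+e^{-\kappa T})$. Since $2\kappa>\alpha_i$, this proves (\ref{eq:fine}).

Now take any passage with end points near $\sigma_{i-1}(0)$ and $\sigma_i(0)$. Its part over $[\tau,T-\tau]$ lies in $U$ and has boundary data near $Z^0$. Along this part, $q$ moves from a point near $q^0\ne0$ to a point near $0$, while $|\dot q|\le C|q|$. So $T$ is large. The last claims follow from the uniqueness in Theorem \ref{thm:time} and the injectivity of $\Psi_T$.
\end{proof}

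In particular,
\begin{equation}\label{eq:key}
|\calE_i(w,T)-h_i(T)|\le C(|w|e^{-\kappa_iT}+e^{-2\kappa_iT}),
\end{equation}
and the same bound holds for the $T$-derivative of this difference.

Apart from (\ref{eq:fine}), the proposition covers at once all reflections near $c_i$ with the same two branches and the same $\kappa$: only the origin of $\zeta$ moves. By compactness, finitely many applications suffice for a given list of triples. Hence the constants in (\ref{eq:key}) and in the $\calO$-estimates, the radius of the ball and the lower bound on $T$ depend only on the list.

\section{Equations for the passage times}\label{sec:glue}

Let $\Tbf=(T_i)$ and $X=(\zeta_i,s_i,u_i)$. If (\ref{eq:cross}) holds for all $i$ with $T=T_i$, then consecutive passages meet $N_i$ at points which can differ only in the coordinate $H$. They form an orbit in $\Sigma_\mu$ exactly when $\calE_i(w_i,T_i)=\mu$ for all $i$. For a finite chain we put $s=0$ on the first cross section and $u=0$ on the last.

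\begin{proof}[Proof of Theorem \ref{thm:chain}]
Let $e^{-\kappa_iT_i}\le\delta$ for all $i$, and let $\calR$ be the right inverse of $\calD$. Equations (\ref{eq:cross}) follow from
\begin{equation}\label{eq:fix}
\begin{gathered}
\zeta=\calR\big(g_i(\zeta_{i-1})-Dg_i(0)\zeta_{i-1}+\Phi_i^z(w_i,T_i)\big)_i,\\
s_i=\Phi_i^s(w_i,T_i),\qquad u_{i-1}=\Phi_i^u(w_i,T_i).
\end{gathered}
\end{equation}
On a small ball $\|X\|_\infty\le\varrho$, the right hand side has norm at most $C_0K(\varrho^2+\delta)$ and Lipschitz constant at most $C_0K(\varrho+\delta)$. If $K^2\delta$ is small, it is a contraction of the ball of radius $2C_0K\delta$. The fixed point $X(\Tbf)$ depends smoothly on any finite set of the $T_i$. By (\ref{eq:key}), the energies $H_i(\Tbf)=\calE_i(w_i(\Tbf),T_i)$ satisfy
\begin{equation}\label{eq:Hi}
|H_i(\Tbf)-h_i(T_i)|\le C_1K\delta^2.
\end{equation}

Take $C>C_1$, and let each $T_i$ range between $T_i'$ and $T_i''$. By (\ref{eq:sign}) and (\ref{eq:Hi}), $H_i-\mu$ is positive for $T_i=T_i'$ and negative for $T_i=T_i''$, whatever the other times are. For a finite or periodic chain, the Poincar\'e--Miranda theorem gives $\Tbf$ with $H_i(\Tbf)=\mu$ for all $i$.

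For an infinite chain, freeze $T_i=T_i'$ for $|i|>n$ and solve $H_i=\mu$ for $|i|\le n$ in the same way. A subsequence of the resulting pairs $(X,\Tbf)$ converges coordinatewise as $n\to\infty$. Each of the equations (\ref{eq:cross}) and $\calE_i=\mu$ involves finitely many coordinates, so the limit satisfies all of them.

Finally, $\|X\|_\infty\le2C_0K\delta$ and $|\mu|=|\calE_i|=O(\delta)$. This is the shadowing estimate.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:uniform}]
Define $t_i$ by $e^{-(2-\eps)\kappa_it_i}=2\mu$. There is $T_i'\in[t_i-l,t_i]$ with $h_i(T_i')\ge2\mu$. Take $T_i''>t_i$ so large that $h_i(T_i'')\le\mu/2$. We may use $\delta=\const\,\mu^{1/(2-\eps)}$. If $\theta$ is small and $K\le\mu^{-\theta}$, then $K^2\delta=o(\sqrt\mu)$ and $K\delta^2=o(\mu)$. So Theorem \ref{thm:chain} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:period}]
Nondegeneracy means that $\calD$ is invertible on $n$-periodic sequences. So $K$ is a constant, and (\ref{eq:fix}) is equivalent to (\ref{eq:cross}). Let $t_i=\rho_i^{-1}(|\ln\mu|+d_i\ln|\ln\mu|)$. Choose $\eps\in(0,1/2)$ with $2(1-\eps)\kappa_i>\rho_i$ for all $i$. Then
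$$
\delta=\max_ie^{-(1-\eps)\kappa_it_i}=o(\sqrt\mu).
$$
Lemma \ref{lem:ap} gives $T_i'\in[t_i-2l,t_i-l]$ and $T_i''=t_i+l$ with $h_i(T_i')\ge2\mu$ and $h_i(T_i'')\le\mu/2$. Theorem \ref{thm:chain} yields a periodic orbit $\gamma_\mu$ satisfying (\ref{eq:times}).

By (\ref{eq:fine}) and (\ref{eq:fix}), $\|X\|\le C(\|X\|^2+\delta\|X\|+\delta_\mu)$. So $X=O(\delta_\mu)$. Also $\mu=O(|h_i(T_i)|)=O(\delta_\mu)$. Hence $\gamma_\mu$ $O(\delta_\mu)$-shadows $\sigma$, and $\delta_\mu=o(\sqrt\mu)$ because $\rho_i<2\alpha_i$.

In the $i$-th passage, the orbits $\gamma_\pm$ in (\ref{eq:sum}) are uniformly $O(\delta_\mu)$-close to the tails of $\sigma_{i-1}$ and $\sigma_i$. By (\ref{eq:limit}), these tails approach $c_i$ as $O(|t|^{\nu_i-1}e^{-\alpha_i|t|})$. Compare $\gamma_\mu$ with $\sigma_{i-1}$ on the first half of the passage and with $\sigma_i$ on the second. Since $\kappa_i>\alpha_i/2$, formula (\ref{eq:sum}) gives (\ref{eq:dist}).

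Now take any orbit in $\Sigma_\mu$ which $C\sqrt\mu$-shadows $\sigma$. Its passages are those of Proposition \ref{prop:cross}, with $T_i$ large. By (\ref{eq:key}),
\begin{equation}\label{eq:nec}
|\mu-h_i(T_i)|\le C'(\sqrt\mu\,e^{-\kappa_iT_i}+e^{-2\kappa_iT_i})\le\mu/2+C''e^{-2\kappa_iT_i}.
\end{equation}
At a strictly negative reflection, $h_i(T)+C''e^{-2\kappa_iT}<0$ for large $T$. This contradicts (\ref{eq:nec}) and proves the converse statement.

Suppose all $P_i$ are positive constants. Then (\ref{eq:nec}) gives $\mu/3\le h_i(T_i)\le2\mu$, so $\Tbf$ lies in a box $|T_i-t_i|\le\const$. If the orbit is periodic, then $X=X(\Tbf)$, because the Lipschitz constant in (\ref{eq:fix}) is small on a ball of radius $O(\sqrt\mu)$. Differentiating (\ref{eq:fix}) gives $\partial X/\partial\Tbf=O(\delta)$. Therefore on the box
$$
\Big(\frac{\partial H_i}{\partial T_j}\Big)=\diag\Big(\frac{dh_i}{dT}(T_i)\Big)+O(\delta^2)=-\diag(\rho_ih_i(T_i))+o(\mu).
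$$
The symmetric part of this matrix is negative definite, so $\Tbf\mapsto(H_i)$ is an injective local diffeomorphism of the box. This proves uniqueness and smoothness in $\mu$.

At an oscillating reflection, Lemma \ref{lem:ap} applies to both $h_i$ and $-h_i$. So $[(1-\eps)t_i,t_i-l]$ contains $\const\,|\ln\mu|$ disjoint intervals, each having a point with $h_i\ge2\mu$ and a point with $h_i\le-2\mu$. Theorem \ref{thm:chain} gives a periodic orbit for every choice of these intervals. If $n'=n$, it does so on $\Sigma_0$ as well, with $\mu$ serving as an auxiliary parameter which tends to zero.

It remains to see that a closed curve is counted a bounded number of times. Two passages with the same initial point have durations differing by less than $\tau_i$, since $N_i$ misses $U_i$. If both end near $\sigma_i(0)$ they coincide, since $\sigma_i$ is injective and transverse to $N_i$. Thus the initial point on $N_0$ determines $\Tbf$. A shadowing periodic orbit spends bounded time outside $\cup U_i$, so it has a bounded number of possible initial points.
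\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:center}]
This time we first solve $\calE_i(w,T)=\mu$ for $T$. Let $\lambda=\lambda(w)$, $\im\lambda\ge0$, be the leading eigenvalue at the point $c_i+g_i(\zeta_{i-1})$. It is smooth, and so is its spectral projection. By semisimplicity, its contribution to $h_i(w,T)$, together with that of $\bar\lambda$, is $\re(b(w)e^{-\lambda T})$ with $b$ smooth. We have $b(0)\ne0$ because $\rho_i=\alpha_i$, and $b(0)>0$ at a positive node. The other unstable eigenvalues and the number $2\kappa_i$ lie strictly to the right of $\alpha_i$. So by (\ref{eq:calE}) there is $\beta>0$ such that, for $w$ in a small ball,
$$
e^{T\re\lambda}\calE_i(w,T)=\re(b(w)e^{-iT\im\lambda})+\calO(e^{-\beta T}).
$$
At a node, the equation $\calE_i=\mu$ becomes
$$
\lambda T-\ln b+\calO(e^{-\beta T})=|\ln\mu|.
$$
At a focus, the equation $\calE_i=0$ follows from an equation
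$$
T\,\im\lambda-\arg b+\calO(e^{-\beta T})=\pi/2+2\pi l,
$$
where $l$ is an integer. In both cases, for large $T$ the $T$-derivative of the left side is bounded below by a positive constant, and all its derivatives are $O(T)$. If the right side is large, there is a smooth root $T(w)$, which is large and whose derivatives are bounded by powers of $T(w)$. Since $\Phi_i=\calO(e^{-\kappa_iT})$, the $C^{r+1}$ norm of $\varphi_i(w)=\Phi_i(w,T(w))$ is as small as we wish. At a focus we fix a large $l$ and continue the simple root $T(w)$ to small $|\mu|$ by the implicit function theorem.

So passages on $\Sigma_\mu$ are given by (\ref{eq:cross}) with $\varphi_i$ in place of $\Phi_i$. Modify $g_i$ outside a small ball to get a diffeomorphism of $\R^{2m}$ which is linear at infinity. Multiply $\varphi_i$ by a cutoff function equal to $1$ near $0$. The ball and the cutoff do not depend on $r,\eps,\mu$. Let $\epsilon_1=\max\|\varphi_i\|_{C^{r+1}}$.

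We look for invariant graphs $s_i=\hat s_i(\zeta_i)$, $u_i=\hat u_i(\zeta_i)$. Take an $n$-periodic collection $(\hat s_i,\hat u_i)$ of maps on $\R^{2m}$ with $C^{r+1}$ norms at most $1$. The equations
$$
G_i(\zeta)=g_i(\zeta)+\varphi_i^z(\hat w_i(\zeta)),\qquad\hat w_i(\zeta)=(\zeta,\hat s_{i-1}(\zeta),\hat u_i(G_i(\zeta)))
$$
define diffeomorphisms $G_i$ with $\|G_i-g_i\|_{C^{r+1}}=O(\epsilon_1)$. Define a new collection by
$$
\hat s_i^{\,\rm new}=\varphi_i^s\circ\hat w_i\circ G_i^{-1},\qquad\hat u_{i-1}^{\,\rm new}=\varphi_i^u\circ\hat w_i.
$$
Its $C^{r+1}$ norm is $O(\epsilon_1)$. If the old collection changes by $\Delta$ in $C^0$, then $G_i$, $G_i^{-1}$ and the new collection change by $O(\epsilon_1\Delta)$. For small $\epsilon_1$ the iterates thus converge in $C^0$ and stay bounded in $C^{r+1}$. So they converge in $C^r$ to a fixed collection of norm $O(\epsilon_1)$.

Put $j_i^\mu(\zeta)=(c_i+\zeta,\hat u_i(\zeta),\hat s_i(\zeta),\mu)\in N_i$. For $\zeta$ in a fixed small ball, the modifications play no role, and (\ref{eq:cross}) says that a passage joins $j_{i-1}^\mu(\zeta)$ to $j_i^\mu(G_i(\zeta))$. In the coordinate $\zeta=z-c_0$, the maps $j=j_0^\mu$ and $F_\mu=G_n\circ\dots\circ G_1$ are $O(\epsilon_1+|\mu|)$-close in $C^r$ to $j_0$ and $F$. They have the required properties.
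\end{proof}

\begin{thebibliography}{99}

\bibitem{AKN} V.I. Arnold, V.V. Kozlov, A.I. Neishtadt, {\it Mathematical Aspects of Classical and Celestial Mechanics}, 3rd ed., Springer, 2006.

\bibitem{B17} S. Bolotin, Degenerate billiards in celestial mechanics, {\it Regul. Chaotic Dyn.} 22 (2017), 27--53; arXiv:1612.08907.

\bibitem{B20} S. Bolotin, Local adiabatic invariants near a homoclinic set of a slow--fast Hamiltonian system, {\it Trudy Mat. Inst. Steklova} 310 (2020), 19--32.

\bibitem{B23} S. Bolotin, Separatrix maps in slow--fast Hamiltonian systems, {\it Proc. Steklov Inst. Math.} 322 (2023), 32--51.

\bibitem{B25} S. Bolotin, Dynamics of slow-fast Hamiltonian systems: the saddle-focus case, {\it Regul. Chaotic Dyn.} 30 (2025), 76--92.

\bibitem{BN} S. Bolotin, P. Negrini, Shilnikov lemma for a nondegenerate critical manifold of a Hamiltonian system, {\it Regul. Chaotic Dyn.} 18 (2013), 774--800; arXiv:1308.4604.

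\bibitem{BR} S. Bolotin, P.H. Rabinowitz, A variational construction of chaotic trajectories for a reversible Hamiltonian system, {\it J. Differential Equations} 148 (1998), 364--387.

\bibitem{BS} B. Buffoni, E. S\'er\'e, A global condition for quasi-random behavior in a class of conservative systems, {\it Comm. Pure Appl. Math.} 49 (1996), 285--305.

\bibitem{CZ} C.-Q. Cheng, M. Zhou, Normally hyperbolic invariant cylinders passing through multiple resonance, arXiv:2001.11223.

\bibitem{DLS} A. Delshams, R. de la Llave, T.M. Seara, Geometric properties of the scattering map of a normally hyperbolic invariant manifold, {\it Adv. Math.} 217 (2008), 1096--1153.

\bibitem{Deng} B. Deng, The \v Sil'nikov problem, exponential expansion, strong $\lambda$-lemma, $C^1$-linearization, and homoclinic bifurcation, {\it J. Differential Equations} 79 (1989), 189--231.

\bibitem{Dev} R. Devaney, Homoclinic orbits in Hamiltonian systems, {\it J. Differential Equations} 21 (1976), 431--438.

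\bibitem{Fen} N. Fenichel, Geometric singular perturbation theory for ordinary differential equations, {\it J. Differential Equations} 31 (1979), 53--98.

\bibitem{GT} V. Gelfreich, D. Turaev, Arnold diffusion in a priori chaotic symplectic maps, {\it Comm. Math. Phys.} 353 (2017), 507--547.

\bibitem{KZ} V. Kaloshin, K. Zhang, Normally hyperbolic invariant manifolds near strong double resonance, arXiv:1202.1032.

\bibitem{Lin} X.-B. Lin, Using Melnikov's method to solve Silnikov's problems, {\it Proc. Roy. Soc. Edinburgh} A 116 (1990), 295--325.

\bibitem{Sh} L.P. Shilnikov, On a Poincar\'e--Birkhoff problem, {\it Math. USSR-Sb.} 3 (1967), 353--371.

\bibitem{SSTC} L.P. Shilnikov, A.L. Shilnikov, D.V. Turaev, L.O. Chua, {\it Methods of Qualitative Theory in Nonlinear Dynamics, Part I}, World Scientific, 1998.

\bibitem{Tur} D.V. Turaev, Hyperbolic sets near homoclinic loops to a saddle for systems with a first integral, {\it Regul. Chaotic Dyn.} 19 (2014), 681--693.

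\bibitem{TS} D.V. Turaev, L.P. Shilnikov, On Hamiltonian systems with homoclinic saddle curves, {\it Soviet Math. Dokl.} 39 (1989), 165--168.

\bibitem{VF} A. Vanderbauwhede, B. Fiedler, Homoclinic period blow-up in reversible and conservative systems, {\it Z. Angew. Math. Phys.} 43 (1992), 292--318.

\end{thebibliography}

\end{document}
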